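# The sharp logarithmic threshold for uniqueness of bistable steady states in epigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Graham and Wei proved that the bistable Dirichlet problem $-\Delta u=f(u)$ has a unique positive bounded solution in a Lipschitz epigraph that is bounded from below. They found infinitely many solutions when the boundary descends linearly. We locate the transition between these two regimes. Uniqueness persists when the boundary descends at most like $c\log|x'|$ with $c<|f'(0)|^{-1/2}$, and this constant is optimal for every bistable $f$ in every dimension $d\ge3$. In the plane, uniqueness persists under any sublinear descent. We also prove their conjecture that, in an epigraph, all solutions but one are strictly unstable.

## 1. Introduction

We study
$$-\Delta u=f(u)\ \text{ in }\Omega\subset\mathbb R^d,\qquad u=0\ \text{ on }\partial\Omega,\qquad d\ge 2. \tag{1}$$
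A *solution* of (1) always means a positive bounded $u\in C^2(\Omega)\cap C(\overline\Omega)$. As in [BGW], we assume that $f\in C^{1,\gamma}_{\rm loc}([0,\infty))$ for some $\gamma\in(0,1)$, and that for some $\theta>0$,
$$f(0)=f(\theta)=0,\qquad f'(0)<0<f'(\theta),\qquad f<0\text{ on }(0,\theta).$$
We also assume one of the following.

- **(B)** (bistable) $\theta<1$, $f>0$ on $(\theta,1)$, $f<0$ on $(1,\infty)$, $f'(1)<0$, and $\int_0^1f>0$.
- **(F)** (field type) $f>0$ on $(\theta,\infty)$.

Write $x=(x',y)$, $\langle x\rangle=\sqrt{1+|x|^2}$, $F(s)=\int_0^sf$, and
$$m=\sqrt{-f'(0)}.$$
A *Lipschitz epigraph* is a set $\{y>\phi(x')\}$ with $\phi$ globally Lipschitz. A domain has *aperture greater than $\pi$* if it contains a circular cone of aperture greater than $\pi$. A solution is *stable* if $\int(|\nabla\varphi|^2-f'(u)\varphi^2)\ge0$ for all $\varphi\in C_c^\infty(\Omega)$.

### Previous results

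Under (B), every Lipschitz epigraph carries exactly one solution $u_*$ that tends to $1$ uniformly as $\operatorname{dist}(x,\Omega^c)\to\infty$, and $\partial_yu_*>0$. This is proved in [BGW, §4.1] with the sliding argument of Berestycki, Caffarelli and Nirenberg [BCN]. The question is whether there are other solutions. To my knowledge the best answers are the following, all due to Berestycki, Graham and Wei [BGW].

1. If $\inf\phi>-\infty$, then $u_*$ is the only solution under (B), and there is none under (F). This is their main theorem. It extends the half-space results of [BG22, LWWW].
2. If $\Omega$ has aperture greater than $\pi$ and $f$ has a nondegenerate ground state in $\mathbb R^d$, then there are uncountably many solutions.
3. In a uniformly $C^{1,\alpha}$ epigraph, $u_*$ is the only *strictly* stable solution. For epigraphs of aperture greater than $\pi$, they conjecture that all other solutions are strictly unstable.

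Beuvin, Farina and Sciunzi [BFS] prove monotonicity in much rougher epigraphs, but they too require $\inf\phi>-\infty$. The uniqueness theorems for epigraphs without a lower bound in [BCN, BG26, J] concern reactions that are positive on $(0,1)$, and do not apply under (B) or (F).

### New results

**Theorem 1 (uniqueness).** *Let $\Omega=\{y>\phi(x')\}$ be a Lipschitz epigraph. Assume one of the following.*

**(a)** *$d\ge2$ and*
$$\liminf_{R\to\infty}\ \frac{\max_{|x'|\le R}(-\phi(x'))}{\log R}<\frac1m .$$

**(b)** *$d=2$ and both numbers $a_\pm:=\limsup_{x'\to\pm\infty}\phi(x')/|x'|$ are nonnegative.*

*Then under (B) the only solution of (1) is $u_*$, and under (F) there is no solution.*

**Theorem 2 (multiplicity).** *Assume (B), or assume (F) and that $F$ is positive somewhere. Let $\Omega\ne\mathbb R^d$ be a locally Lipschitz domain satisfying one of the following for some $C_0\in\mathbb R$.*

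**(a)** *$d\ge3$, $\Omega$ is invariant under rotations of $x'$, and $\Omega\supset\{y>C_0-c\log\langle x'\rangle\}$ for some $c>1/m$.*

**(b)** *$d=2$ and $\Omega\supset\{y>C_0-\alpha|x'|\}$ for some $\alpha>0$.*

*Then (1) has uncountably many solutions.*

Theorem 2 needs no ground state in $\mathbb R^d$. It covers every bistable $f$, and $f(u)=-u+u^p$ for every $p>1$. In part (b), the removal of this hypothesis is the only gain over [BGW].

**Corollary 3.** *Assume (B).*

1. *Let $d\ge3$. In $\{y>-c\log\langle x'\rangle\}$ there is exactly one solution if $c<1/m$, and there are uncountably many if $c>1/m$.*
2. *Let $d=2$, and let $\phi$ be Lipschitz. If $\phi$ is even or $\operatorname{Lip}\phi<1$, then the solution is unique if and only if $\Omega$ does not have aperture greater than $\pi$.*

For example, $\{y>-\langle x'\rangle^{1/2}\}$ carries one solution if $d=2$ and uncountably many if $d\ge3$.

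**Theorem 4 (stability).** *In any Lipschitz epigraph, $u_*$ is the only stable solution under (B), and there is no stable solution under (F).*

This proves the conjecture in item 3 above.

Here is a heuristic for the threshold, which is not used in the proofs. Consider a solution concentrated on a nearly flat sheet $y=h(x')$. The boundary repels the sheet, and formally $-\Delta h\approx e^{-2m(h-\phi)}$. For $\phi=-c\log|x'|$, the right side is roughly $|x'|^{-2mc}$. If $2mc<2$, this bends the sheet down into the boundary.

Three cases remain open here: the endpoint $c=1/m$, Theorem 2(a) without symmetry, and Corollary 3(2) for general Lipschitz $\phi$.

## 2. Preliminaries

Rescaling $x$, **we assume from now on that $m=1$**. We set $f(s)=-s$ for $s<0$ and extend solutions by zero outside $\Omega$. We use the following known facts.

**Maximum principle.** Let $O$ be any open set and $c>0$. If $w\in C(\overline O)$ is bounded above, $w\le0$ on $\partial O$, and $\Delta w\ge cw$ where $w>0$, then $w\le0$. In particular every solution has $\sup u\ge\theta$, and $u\le1$ under (B).

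**Stability criterion** (see [FS, Theorem 1]). A solution is stable if and only if $\Delta\Phi+f'(u)\Phi=0$ has a positive solution in $\Omega$.

**Liouville theorem** [LWWW, Theorem 1.4]. Let $f\in C^1(\mathbb R)$ have finitely many zeros, all simple. Suppose that $w''+f(w)=0$ has no bounded nonconstant stable solution on $\mathbb R$. Then every bounded stable solution of $-\Delta u=f(u)$ in $\mathbb R^d$ is constant.

This applies under (B) and (F). Such a $w$ would be monotone and would join two zeros of $f$ with the same value of $F$, and there is no such pair.

In Sections 2–4 and 6, $\Omega$ is an epigraph with $\operatorname{Lip}\phi\le L$, where $L\ge1$, and $u$ is a solution. By the exterior cone condition, $u$ is uniformly continuous on $\mathbb R^d$. Put
$$\delta(x)=\operatorname{dist}(x,\Omega^c),\qquad \mathcal C=\{e\in S^{d-1}:e\cdot e_y\ge2L|e'|\}.$$
For each $e\in\mathcal C$, $\Omega$ is a Lipschitz epigraph in the direction $e$. There is $c_1=c_1(L)>0$ with
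$$\delta(x+\tau e)\ge\max\{\delta(x),c_1\tau\}\qquad(x\in\overline\Omega,\ e\in\mathcal C,\ \tau\ge0). \tag{2}$$

**Lemma 5.**

1. *$|\nabla\log u|\le C\max\{1,1/\delta\}$ in $\Omega$.*
2. *For each $\eta>0$ there are $s,H>0$ such that $|\nabla\log u|\le1+\eta$ wherever $u\le2s$ and $\delta\ge H$.*
3. *There is $\delta_0>0$ such that $\partial_e\log u\ge1$ for all $e\in\mathcal C$ wherever $0<\delta\le\delta_0$.*

*Proof.* (1) Since $f(u)/u$ is bounded, this follows from Harnack's inequality and interior gradient estimates.

(2) Suppose not. Then there are $x_j$ with $u(x_j)\to0$, $\delta(x_j)\to\infty$ and $|\nabla\log u(x_j)|>1+\eta$. By part 1, a subsequence of $u(x_j+\cdot)/u(x_j)$ converges in $C^1_{\rm loc}$ to a positive solution of $\Delta w=w$ in $\mathbb R^d$. Every such $w$ has the form $\int_{S^{d-1}}e^{x\cdot\omega}d\mu(\omega)$ with $\mu\ge0$ [CL]. Hence $|\nabla w|\le w$, a contradiction.

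(3) This is a variant of Caffarelli's monotonicity lemma for harmonic functions [C]. Suppose that $\delta_j=\delta(x_j)\to0$, $e_j\to e\in\mathcal C$ and $\partial_{e_j}\log u(x_j)<1$. The functions $w_j=u(x_j+\delta_j\cdot)/u(x_j)$ solve $\Delta w_j+V_jw_j=0$ in $L$-Lipschitz epigraphs, with $\|V_j\|_\infty\to0$.

The Carleson and boundary Hölder estimates [CFMS] hold for $w_j$ on each fixed ball, uniformly for large $j$. Indeed, dividing by a solution close to $1$ on a larger ball gives a divergence form equation without lower order terms. So a subsequence converges to a positive harmonic function $w$ in an $L$-Lipschitz epigraph $\Omega_\infty$, vanishing on the boundary, with $\partial_ew(0)\le0$.

By the boundary Harnack principle at all scales, such a harmonic function is unique up to a factor. One of them is a normalized limit, as $R\to\infty$, of the bounded harmonic functions in $\Omega_\infty\setminus(\overline\Omega_\infty+Re)$ equal to $0$ on the lower boundary and $1$ on the upper one. These are nondecreasing in the direction $e$ by the maximum principle. Thus $\partial_ew\ge0$, and the strong maximum principle gives $\partial_ew>0$, a contradiction. ∎

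**Lemma 6.** *Suppose that a sequence of translates of $u$ converges locally uniformly to one of the following:*

1. *a nonzero stable solution $\bar u$ in $\mathbb R^d$;*
2. *a solution $u_\infty$, in a Lipschitz epigraph or in $\mathbb R^d$, with $\partial_yu_\infty>0$.*

*Then (B) holds and $u=u_*$.*

*Proof.* In case 2, $u_\infty$ is stable by the stability criterion. Then $\bar u=\lim_{\tau\to\infty}u_\infty(\cdot+\tau e_y)$ is as in case 1, by a diagonal argument.

In case 1, the Liouville theorem shows that $\bar u$ is a positive zero of $f$ with $f'(\bar u)\le0$. So (B) holds and $\bar u=1$.

Fix $b<1$. For large $R$ there is a solution $w$ of (1) in $B_R$ with $b<w(0)=\max w<1$; this is classical, by energy minimization (see [CS]). The set $\{\delta>R\}$ is connected. Consider its subset of points $z$ such that $u>w(\cdot-z)$ on $\overline{B_R(z)}$. This subset is open, it is nonempty because $\bar u=1$, and it is relatively closed by the strong maximum principle. Hence $u>b$ on $\{\delta>R\}$. Thus $u\to1$ uniformly as $\delta\to\infty$, which means that $u=u_*$. ∎

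## 3. Proof of Theorem 1(a)

Moving planes have no starting position when $\inf\phi=-\infty$. We use moving spheres (see [LZ]) of a very large radius $\rho$, which cut off bounded caps of $\Omega$. The equation is not conformally invariant, so reflection creates an error of order roughly $1/\rho$. We absorb it with a barrier for the logarithm of the ratio between the reflected solution and $u$. By Lemma 5(2), this barrier only needs to grow at an exponential rate close to $2$, which gives the sharp constant.

### Setup

By hypothesis there are $c\in(0,1)$ and a sequence $R\to\infty$ with $\phi\ge-c\log R$ on $\{|x'|\le R\}$. Below, $R$ is always a large member of this sequence. Fix $\eta\in(0,1)$ with $(1+2\eta)c<1$.

Let $V(\tau)=e^{-\tau}f(e^\tau)$. Then $V$ and $V'(\tau)=f'(e^\tau)-V(\tau)$ are bounded for $\tau\le\log\sup u$, and $V'(-\infty)=0$. Take $s\in(0,\theta)$ and $H$ as in Lemma 5(2), with $s$ so small that $|V'|\le\eta$ on $(-\infty,\log2s]$. Fix $x_0$ with $u(x_0)\ge s$.

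Fix $M\ge1$ and define
$$\rho=\frac{R^2}{(\log R)^2},\qquad o=(0,-\rho),\qquad r=r(x)=|x-o|,\qquad e=\frac{x-o}{r},$$
$$\lambda_0=\min\{r(x):|x'|\le R,\ u(x)\ge s\},\qquad \Sigma=\{x\in\Omega:|x'|\le R,\ r\le\lambda_0+M\}.$$
Also put $D=c\log R+|x_0|+M$ and $\varepsilon=D/\rho$. On $\overline\Sigma$ we have
$$\rho-c\log R\le y+\rho\le r\le\lambda_0+M\le\rho+|x_0|+M .$$
Hence $|x'|^2=r^2-(y+\rho)^2\le3\rho D$. For large $R$ it follows that $|x'|\le R/2$ and $e\in\mathcal C$ on $\overline\Sigma$. Moreover $e\to e_y$ uniformly on $\Sigma$ as $R\to\infty$.

**Proposition 7.** *For each $M$ and all sufficiently large $R$ in the sequence,*
$$2\,\partial_r\log u+\frac{d-2}r>0\quad\text{on }\Sigma.$$

*Proof.* **Step 1: the barrier.** Let $K\ge1$ be the constant in (6) below, which does not depend on $M$ or $R$. Put $T=\max\{M+1,H/c_1\}$. Choose a continuous function $b\ge1$ with $b(t)=K/\eta$ for $t\le T$ and $b(t)=1$ for $t\ge T+1$. Let $\zeta\in C^2(\mathbb R)$ solve
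$$\zeta''=b(t)\big[(2+3\eta)\zeta'+\eta\zeta\big]+2K\varepsilon,\qquad\zeta(0)=\zeta'(0)=0. \tag{3}$$
Then $\zeta,\zeta'\ge0$ for $t\ge0$. The positive root of $X^2=(2+3\eta)X+\eta$ is less than $2+4\eta$. So on $[0,D]$,
$$\zeta+\zeta'\le C_M\,\varepsilon\, e^{(2+4\eta)D}\le C_M'(\log R)^3R^{(2+4\eta)c-2}\longrightarrow0\quad(R\to\infty). \tag{4}$$

For $x\in\Sigma$ and $r\le\lambda\le\lambda_0+M$, put
$$t=\lambda-r\in[0,D],\qquad k=\lambda/r\in[1,1+2\varepsilon],\qquad x^\lambda=o+k^2(x-o).$$
Then $x^\lambda=x+\tau e$ with $2t\le\tau\le3t$, so $x^\lambda\in\Omega$ by (2). Define
$$u_\lambda(x)=k^{d-2}u(x^\lambda),\qquad\Psi(x,\lambda)=\log u_\lambda(x)-\log u(x)-\zeta(t).$$
The function $\Psi$ is $C^2$ near each such pair $(x,\lambda)$, and it vanishes when $t=0$. So $Y=\Psi/t$ extends continuously to $t=0$, where
$$Y=\partial_\lambda\Psi=2\partial_r\log u+(d-2)/r,\qquad\nabla_x\Psi=-Ye.$$
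It suffices to show that the set $\mathcal B$ of pairs with $Y\le0$ is empty.

**Step 2: a first contact point.** If $\delta(x)+3t\le\delta_0$, Lemma 5(3) gives $\log u(x^\lambda)-\log u(x)\ge2t$. By (4), $\zeta(t)\le t$, so $Y\ge1$. Hence $\delta(x)+3t>\delta_0$ on $\mathcal B$. By (2), there is $c_2>0$, independent of $M$ and $R$, with
$$\delta(x^\lambda)\ge c_2\quad\text{on }\mathcal B.$$
If $x$ tended to $\partial\Omega$ along a sequence in $\mathcal B$, then $\Psi$ would tend to $+\infty$. Therefore $\mathcal B$ is compact.

Suppose $\mathcal B\ne\emptyset$, and take $(x,\lambda)\in\mathcal B$ with $\lambda$ minimal. By continuity, $\Psi(\cdot,\lambda)\ge0$ on $\Sigma\cap\{r\le\lambda\}$. We claim that at $x$,
$$\Psi=0,\qquad\nabla_x\Psi=0,\qquad\Delta_x\Psi\ge0 .$$
If $t>0$, then $x$ is an interior minimum and the claim is clear. If $t=0$, nonnegativity inside the sphere forces $Y\ge0$, so $Y=0$ and $\nabla_x\Psi=0$. Taylor's formula then shows that the Hessian form is nonnegative on an open half-space of directions, hence on all directions.

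**Step 3: the equation at the contact point.** The Kelvin transform satisfies $\Delta u_\lambda(x)=k^{d+2}(\Delta u)(x^\lambda)$. With $P=\nabla\log u_\lambda(x)$, we get
$$\Delta\log u_\lambda=-k^4V(\log u(x^\lambda))-|P|^2,\qquad\Delta\log u=-V(\log u(x))-|\nabla\log u|^2 .$$
The condition $\nabla_x\Psi=0$ says that $\nabla\log u=P+\zeta'e$. Also $\Delta[\zeta(t)]=\zeta''-\frac{d-1}r\zeta'$. So $\Delta_x\Psi\ge0$ gives
$$\zeta''\le V(\log u(x))-k^4V(\log u(x^\lambda))+\Big(2|P|+\zeta'+\frac{d-1}r\Big)\zeta'. \tag{5}$$
Here
$$\log u(x^\lambda)-\log u(x)=\zeta-(d-2)\log k,\qquad|P|\le k^2|\nabla\log u|(x^\lambda)+\frac{d-2}r.$$
For large $R$, the quantities $\zeta,\zeta',\varepsilon,1/r$ are at most $1$. Since $\delta(x^\lambda)\ge c_2$, Lemma 5(1) and (5) give
$$\zeta''\le K\zeta'+K\zeta+K\varepsilon \tag{6}$$
with $K$ depending only on $u,f,d,L$. This contradicts (3) if $t\le T$.

If $t>T$, then $r<\lambda_0$, so $u(x)<s$. Thus $u(x^\lambda)\le e^\zeta u(x)\le2s$, and $\delta(x^\lambda)\ge H$ by (2). We can now use $|V'|\le\eta$ and $|\nabla\log u|(x^\lambda)\le1+\eta$ in (5). For large $R$, this improves (6) to
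$$\zeta''\le(2+3\eta)\zeta'+\eta\zeta+K\varepsilon,$$
which again contradicts (3). ∎

### Conclusion of the proof

For $M=j\in\mathbb N$, choose $R_j\ge4j$ as in Proposition 7. Let $x_j$ attain the minimum defining $\lambda_0$. Along a subsequence, $\Omega-x_j$ converges to a set $\Omega_\infty$ that is a Lipschitz epigraph or $\mathbb R^d$. Likewise $u(x_j+\cdot)$ converges locally uniformly, and in $C^1_{\rm loc}(\Omega_\infty)$, to a solution $u_\infty$ with $u_\infty(0)\ge s$.

For fixed $z\in\Omega_\infty$, we have $x_j+z\in\Sigma$ for large $j$, and $r(x_j+z)-r(x_j)\to z\cdot e_y$. Proposition 7 and the definition of $\lambda_0$ therefore give
$$\partial_yu_\infty\ge0\ \text{ in }\Omega_\infty,\qquad u_\infty\le s\ \text{ in }\{y<0\}.$$
Suppose $\partial_yu_\infty\equiv0$. Then $u_\infty$ attains its maximum $s$ at the origin, which is impossible because $\Delta u_\infty(0)=-f(s)>0$. So $\partial_yu_\infty>0$ by the strong maximum principle, and Lemma 6 finishes the proof. ∎

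## 4. The plane

### Proof of Theorem 1(b)

We adapt the rotating line method used for half-planes by Damascelli and Sciunzi [DS]. Tilted lines that cut off bounded caps are also used in [RRS].

Assume $\phi(0)=0$. For $e\in\mathcal C$ and $\mu\in\mathbb R$, let $\ell_{\mu,e}$ be the line through $(0,\mu)$ orthogonal to $e$. Let $\Sigma_{\mu,e}$ be the part of $\Omega$ strictly below it. Put $w_{\mu,e}(x)=u(\hat x)-u(x)$, where $\hat x$ is the reflection of $x$ in $\ell_{\mu,e}$.

By (2), $w_{\mu,e}$ solves a linear equation $\Delta w+c(x)w=0$ in $\Sigma_{\mu,e}$, with $c$ uniformly bounded. It vanishes on $\ell_{\mu,e}$ and is positive on the rest of $\partial\Sigma_{\mu,e}$. Call $(\bar\mu,e)$ *good* if $w_{\mu,e}(0,y)\ge0$ whenever $0<y<\mu\le\bar\mu$.

**Step 1.** *If $(\bar\mu,e)$ is good for all $e$ near $e_y$, then $w_{\mu,e_y}\ge0$ in $\Sigma_{\mu,e_y}$ for all $\mu\le\bar\mu$.*

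Take such an $e$ with $e'>0$, so that $\ell_{\bar\mu,e}$ has negative slope. Since $a_+\ge0$, there are arbitrarily large $X$ for which $(X,\phi(X))$ lies above this line. For $\mu\le\bar\mu$, the set $T_\mu=\Sigma_{\mu,e}\cap\{0<x'<X\}$ is bounded, and $w_{\mu,e}\ge0$ on $\partial T_\mu$. Each component of $T_\mu$ has a boundary point where $w_{\mu,e}>0$, reached by moving vertically down. For very negative $\mu$, $T_\mu$ is empty.

The condition "$w_{\mu,e}\ge0$ in $T_\mu$" is closed in $\mu$. If it holds for some $\mu<\bar\mu$, then $w_{\mu,e}>0$ in $T_\mu$ by the strong maximum principle. For slightly larger $\mu'$, the set $T_{\mu'}\cap\{w_{\mu',e}<0\}$ then has small measure. It is therefore empty, by the maximum principle for small domains [BN]. So the condition holds for all $\mu\le\bar\mu$.

Let $X\to\infty$ and then $e\to e_y$. This proves the claim for $x'>0$. The case $x'<0$ is symmetric.

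**Step 2.** Let $\mu_*$ be the supremum of those $\bar\mu$ for which the conclusion of Step 1 holds. By Lemma 5(3), $(\delta_0/3,e)$ is good for every $e\in\mathcal C$. So $\mu_*>0$.

Suppose $\mu_*<\infty$. Continuity, the strong maximum principle and Hopf's lemma give
$$w_{\mu,e_y}(0,y)>0\quad(0\le y<\mu\le\mu_*),\qquad\partial_yu(0,\mu)>0\quad(0<\mu\le\mu_*). \tag{7}$$
By Step 1 and the definition of $\mu_*$, there are $e_j\to e_y$ and $0<y_j<\mu_j\le\mu_*+1/j$ with $w_{\mu_j,e_j}(0,y_j)<0$. Necessarily $\mu_j>\delta_0/3$. Pass to limits $y\le\mu$, with $\mu\in(0,\mu_*]$. If $y<\mu$, we contradict the first inequality in (7). If $y=\mu$, the mean value theorem gives $\partial_yu(0,\mu)\le0$, contradicting the second.

Thus $\mu_*=\infty$, so $\partial_yu>0$ in $\Omega$. Lemma 6 applies with $u_\infty=u$. ∎

### Proof of Corollary 3, given Theorem 2

Part 1 is immediate from Theorems 1(a) and 2(a).

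For part 2, if the aperture exceeds $\pi$, apply Theorem 2(b) after a rotation. Otherwise $a_++a_-\ge0$, since $a_++a_-<0$ would put the graph of $\phi$ below a concave corner. If $\phi$ is even, then $a_+=a_-\ge0$ and Theorem 1(b) applies.

If $\operatorname{Lip}\phi<1$, choose $a\in[-a_-,a_+]$ and rotate so that the line $y=ax'$ becomes horizontal. Since $|a|\le\operatorname{Lip}\phi<1$, the boundary is still a Lipschitz graph. It satisfies the hypothesis of Theorem 1(b), because $\limsup_{x'\to\pm\infty}(\phi(x')-ax')/|x'|=a_\pm\mp a\ge0$. ∎

## 5. Proof of Theorem 2

We construct solutions close to $W(y-h(x'))$, where $W$ is the one-dimensional homoclinic solution. The linearization at $W$ has a mode that oscillates in $x'$, familiar from [D, dPKPW]. In the spirit of spatial dynamics [K], we solve initial value problems for this mode and for $h$. We then control them with two Hamiltonian identities of the type studied in [G].

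### 5.1 Setting

Let $n=d-1$ and $r=|x'|$. In case (a), all functions are radial in $x'$. In case (b) no symmetry is imposed, and identities in the variable $r$ are read on each half-line separately. Fix $q>d$, $\nu\in(0,1)$ and $\sigma>0$. In case (a), choose them so that $\nu c>1+\sigma$.

The hypotheses give an even solution $W>0$ of $W''+f(W)=0$ on $\mathbb R$, with $W'(t)<0$ for $t>0$ and $W(\pm\infty)=0$. The operator $-\partial_t^2-f'(W)$ has essential spectrum $[1,\infty)$, and its zero mode $W'$ vanishes exactly once. So it has exactly one negative eigenvalue $-\kappa^2$, with an even $L^2$-normalized eigenfunction $Z$. Its quadratic form is $H^1$-coercive on $\{Z,W'\}^\perp$. The functions $W$, $W'$, $Z$ and their first two derivatives are $O(e^{-\nu|t|})$.

A *weight* is a bounded function $\varpi>0$ on $\mathbb R^n$ with $\varpi(x')\le2\langle x'-z'\rangle\varpi(z')$. For $0<\mu\le\nu$ and $j\in\{0,2\}$, put
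$$\|v\|_{j,\mu,\varpi}=\sup_{(x',t)}\ \frac{e^{\mu|t|}}{\varpi(x')}\,\|v\|_{W^{j,q}(B_1(x',t))},\qquad\|v\|_j=\|v\|_{j,\nu,1}.$$
Since $q>d$, the norm with $j=2$ controls $v$ and $\nabla v$ pointwise. Call $v$ *orthogonal* if $v(x',\cdot)\perp Z,W'$ for almost every $x'$. Let $\mathcal L=\Delta+f'(W(t))$.

**Lemma 8.** *Let $\mathcal R$ be orthogonal with $\|\mathcal R\|_{0,\mu,\varpi}<\infty$. There is a unique orthogonal $v=:\mathcal S\mathcal R$ with $\mathcal Lv=\mathcal R$ and $\|v\|_{2,\mu,\varpi}<\infty$. Moreover*
$$\|v\|_{2,\mu,\varpi}\le C_\mu\|\mathcal R\|_{0,\mu,\varpi},$$
*with $C_\mu$ independent of $\varpi$.*

By uniqueness, $\mathcal S$ preserves radial symmetry in $x'$ and parity in $t$.

*Proof.* Let $\|\mathcal R\|_{0,\mu,\varpi}=1$. By truncation and weak limits, it suffices to prove existence and the estimate when $\mathcal R$ has compact support in $x'$. The Lax–Milgram theorem on the orthogonal functions in $H^1(\mathbb R^d)$ then gives $v$. It solves the full equation because $Z$ and $W'$ are eigenfunctions.

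Test the equation with $\omega^2v$, where $\omega=e^{-\eta\langle x'-z'\rangle}$ and $\eta$ is small. Since $\omega v$ is orthogonal, coercivity gives
$$\|\omega v\|_{L^2}\le C\|\omega\mathcal R\|_{L^2}\le C\varpi(z').$$
The same computation proves uniqueness. Interior estimates now give $|v|\le C\varpi$.

Next, $v=\mathcal G*\big[(1+f'(W))v-\mathcal R\big]$, where $\mathcal G$ is the fundamental solution of $1-\Delta$. We have $\mathcal G\in L^{q/(q-1)}_{\rm loc}$ and $\mathcal G=O(e^{-|x|})$ at infinity, while $|1+f'(W)|\le Ce^{-\gamma\nu|t|}$. Since $\mu<1$, a bound $|v|\le C\varpi e^{-\mu'|t|}$ implies the same bound with $\min\{\mu,\mu'+\gamma\nu\}$ in place of $\mu'$. After finitely many steps we reach $\mu$. Interior $W^{2,q}$ estimates finish the proof. ∎

We handle the boundary by a Dirichlet projection, as in [BGW]. Let $g(s)=f(s)+s$, so that $|g'(s)|\le C|s|^\gamma$ on bounded sets. For bounded continuous $U$ on $\mathbb R^d$, let $\psi[U]$ be the bounded continuous function with $\Delta\psi=\psi$ in $\Omega$ and $\psi=U$ outside $\Omega$. Suppose that
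$$\Delta U+f(U)=g(U)-g(U-\psi[U])\quad\text{in }\mathbb R^d. \tag{8}$$
Then $u=U-\psi[U]$ satisfies $-\Delta u=f(u)$ in $\Omega$ and vanishes outside $\Omega$.

Let $I(z)$ be the average of $e^{z\cdot\omega}$ over $\omega\in S^{d-1}$. Then $\Delta I=I$ and $I(0)=1$. Comparison with multiples of $I(\cdot-x)$ gives
$$|\psi[U](x)|\le\sup_{z\notin\Omega}\frac{|U(z)|}{I(z-x)}. \tag{9}$$

Put $\iota=(1-\nu)/3$. For $\varepsilon\in(0,1)$, put $p(x')=\varepsilon\langle x'\rangle^{-1-\sigma}$.

**Lemma 9.** *There is $A=A(f,d,\nu,\sigma)$ with the following property. Let $|\nabla h|\le\iota$, write $t(x)=y-h(x')$, and let $|U|\le W(t)+e^{-\nu|t|}$. Suppose that*
$$e^{-\nu|t(z)|}\le p(z')\quad\text{for all }z\notin\Omega. \tag{10}$$
*Then $|\psi[U]|\le Ap$, and*
$$|g(U)-g(U-\psi[U])|\le\Gamma(x',t):=Ae^{-\gamma\nu|t|}\min\{e^{-\nu|t|},\ p^2e^{\nu|t|}\}.$$

*Proof.* We have $I(z)\ge C^{-1}e^{(\nu+2\iota)|z|}$ and $\nu|t(x)-t(z)|\le(\nu+\iota)|x-z|$. So (9) gives
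$$|\psi(x)|\le C\sup_{z\notin\Omega}e^{-\iota|x-z|}\,e^{-\nu(|t(x)-t(z)|+|t(z)|)}.$$
The sum $|t(x)-t(z)|+|t(z)|$ is at least $|t(x)|$, and also at least $2|t(z)|-|t(x)|$. Using (10) and $e^{-\iota|x-z|}p(z')^2\le Cp(x')^2$, we obtain
$$|\psi|\le C\min\{e^{-\nu|t|},p^2e^{\nu|t|}\}\le Cp.$$
Finally, $|g(U)-g(U-\psi)|\le C(|U|+|\psi|)^\gamma|\psi|$. ∎

Bounding the minimum by weighted geometric means, we get
$$\Gamma\le A\varepsilon^\gamma e^{-\nu|t|},\qquad\Gamma\le Ap\,e^{-\gamma\nu|t|},\qquad\int\Gamma e^{-\nu|t|}\,dt\le Cp^2. \tag{11}$$

### 5.2 The construction

We choose a small $\beta>0$, then a small $\varepsilon>0$ with $\varepsilon^\gamma\le\beta^{1+\gamma}$, and then any sufficiently large $h_0$. Constants $C$ are independent of these three parameters.

**Step 1: a truncated fixed point problem.** Let $\mathcal K=\{\mathcal R:\|\mathcal R\|_0\le\beta\}$. This is a convex, compact, metrizable subset of $L^q(\mathbb R^d,e^{-|x|}dx)$ with its weak topology. Decompose $\mathcal R\in\mathcal K$ as
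$$\mathcal R=R_0(x')Z(t)+R_1(x')W'(t)+\mathcal R^\perp,$$
with $\mathcal R^\perp$ orthogonal. Then $\|\mathcal R^\perp\|_0\le C\beta$, and $R_0,R_1$ have $L^q$ norm at most $C\beta$ on each unit ball. Let $v=\mathcal S\mathcal R^\perp$.

Define $\tilde a$ and $\tilde h$ by $\tilde a(0)=0$, $\tilde h(0)=h_0$, and
$$\tilde a'(r)=r^{1-n}\int_0^rs^{n-1}(R_0-\kappa^2\tilde a)\,ds,\qquad\tilde h'(r)=-r^{1-n}\int_0^rs^{n-1}R_1\,ds. \tag{12}$$
These functions lie in $W^{2,q}_{\rm loc}(\mathbb R^n)$ and have zero gradient at the origin. They solve $\Delta\tilde a+\kappa^2\tilde a=R_0$ and $-\Delta\tilde h=R_1$.

The function
$$r\mapsto\max_{|x'|\le r}\big(|\tilde a|+|\tilde a'|+|\tilde h'|\big)-\beta(1+e^{-r})$$
is continuous, strictly increasing and negative at $0$. Let $r_*$ be its zero, with $r_*=\infty$ if there is none. For $r_*\le r\le r_*+6$, Hölder's inequality and $q>n$ give $r^{1-n}\int_{r_*}^rs^{n-1}|R_i|\,ds\le C\beta$. So by (12) and Gronwall's inequality,
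$$|\tilde a|+|\tilde a'|+|\tilde h'|\le C\beta\quad\text{for }r\le r_*+6.$$

Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$a=\chi(r-r_*)\tilde a,\qquad h'=\chi(r-r_*)\tilde h',\quad h(0)=h_0,\qquad\xi=aZ+v.$$
Lemma 8 and interior estimates give
$$\|\xi\|_2+\|\nabla h\|_{L^\infty}+\sup_{z'}\|\Delta h\|_{L^q(B_1(z'))}\le C\beta. \tag{13}$$

Define
$$U(x',y)=W(t)+\xi(x',t),\qquad t=y-h(x').$$
Let $G(x',t)$ be the function $g(U)-g(U-\psi[U])$, written in the coordinates $(x',t)$ and truncated to the interval $[-\Gamma,\Gamma]$. With $N(\xi)=f(W+\xi)-f(W)-f'(W)\xi$, set
$$\mathcal T(\mathcal R)=G-N(\xi)-|\nabla h|^2(W''+\xi_{tt})+2\nabla h\cdot\nabla_{x'}\xi_t+(\Delta h)\xi_t. \tag{14}$$
The chain rule gives
$$\Delta U+f(U)=G+\big[\mathcal L\xi-(\Delta h)W'\big]-\mathcal T(\mathcal R),$$
and the bracket equals $\mathcal R$ for $r<r_*+1$.

Since $|N(\xi)|\le C|\xi|^{1+\gamma}$, (11) and (13) give
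$$\|\mathcal T(\mathcal R)\|_0\le C\beta^{1+\gamma}\le\beta.$$
So $\mathcal T$ maps $\mathcal K$ into itself.

To check continuity, let $\mathcal R_j\rightharpoonup\mathcal R$ in $\mathcal K$. By compactness and uniqueness, $v_j,\tilde a_j,\tilde h_j$ converge to $v,\tilde a,\tilde h$ weakly in $W^{2,q}_{\rm loc}$ and strongly in $C^1_{\rm loc}$. The radii $r_{*,j}$ converge to $r_*$ in $(0,\infty]$, because the function defining $r_*$ is strictly increasing. Hence $\xi_j$ and $h_j$ converge in the same sense as $v_j$. By (9), $G_j\to G$ locally uniformly. The same holds for $N(\xi_j)$. Each other term of (14) is a locally uniformly convergent factor times a weakly convergent one. So $\mathcal T$ is continuous.

The Schauder–Tychonoff theorem gives a fixed point $\mathcal R$. It satisfies $\|\mathcal R\|_0\le C\beta^{1+\gamma}$, and therefore
$$\|v\|_2\le C\beta^{1+\gamma},\qquad\Delta U+f(U)=G\quad\text{for }r<r_*+1. \tag{15}$$
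It remains to show that both truncations are inactive.

**Step 2: $r_*=\infty$.** With $U_r$ denoting the derivative at fixed $y$, put
$$E(r)=\int_{\mathbb R}\Big(\tfrac12U_r^2-\tfrac12U_y^2+F(U)\Big)dy .$$
This function is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. By (15) and (11), for almost every $r<r_*+1$,
$$E'=\int U_r\Big(G-\frac{n-1}rU_r\Big)dy\le Cp^2.$$
Hence $E(r)\le E(0)+C\varepsilon^2$ there.

By (13) and (15),
$$U_r=\xi_r-h'(W'+\xi_t)=a'Z-h'W'+O(\beta^{1+\gamma}e^{-\nu|t|}).$$
Expand the other two terms of $E$ around $W$. The linear part vanishes by the equation for $W$. The quadratic part is
$$-\tfrac12\int\big(\xi_t^2-f'(W)\xi^2\big)dt=\tfrac12\kappa^2a^2+O(\beta^{2+2\gamma}).$$
With $E_W=\int(F(W)-\frac12W'^2)$, we obtain
$$E(r)=E_W+\tfrac12\Big(a'^2+\kappa^2a^2+\|W'\|_{L^2}^2h'^2\Big)+O(\beta^{2+\gamma}).$$
At $r=0$ we have $a=a'=h'=0$. Therefore $a^2+a'^2+h'^2\le C\beta^{2+\gamma}$ for $r\le r_*$. For small $\beta$, this is incompatible with $r_*<\infty$. So the equation in (15) holds on all of $\mathbb R^d$, and $-\Delta h=R_1$ on $\mathbb R^n$.

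**Step 3: in case (a), $|h'|\le C\varepsilon/\langle r\rangle$.** Put $P(r)=\int U_rU_y\,dy$. Multiplying the equation by $U_y$ and integrating in $y$ gives
$$(r^{n-1}P)'=r^{n-1}\int GU_y\,dy.$$
By (11), and because $n\ge2$,
$$|P(r)|\le C\varepsilon^2r^{1-n}\int_0^rs^{n-1}\langle s\rangle^{-2-2\sigma}ds\le\frac{C\varepsilon^2}{\langle r\rangle}. \tag{16}$$

Let the superscripts $e$ and $o$ denote even and odd parts in $t$. Note that $\xi^o=v^o$. For $\tau>0$, use the weight $\varpi=\tau+\langle x'\rangle^{-1}$, and define the finite quantities
$$X=\|\mathcal R^o\|_{0,\gamma\nu,\varpi},\qquad Y=\sup|h'|/\varpi.$$
The function $R_1W'$ is the $W'$-component of $\mathcal R^o$, and $v^o=\mathcal S(\mathcal R^o-R_1W')$. Hence
$$\|v^o\|_{2,\gamma\nu,\varpi}\le CX,\qquad\|\Delta h\|_{L^q(B_1(z'))}\le CX\varpi(z'). \tag{17}$$

Since $\int\xi_rW'\,dt=0$, parity gives
$$P=-h'\int(W'+\xi_t)^2dt+\int\big(\xi^e_rv^o_t+v^o_r\xi^e_t\big)dt.$$
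By (13), (16) and (17), this yields
$$Y\le C\varepsilon^2+C\beta X.$$

The odd part of the equation $\mathcal R=\mathcal T(\mathcal R)$ is
$$\mathcal R^o=G^o-N(\xi)^o-|\nabla h|^2\partial_t^2v^o+2\nabla h\cdot\nabla_{x'}\partial_t\xi^e+(\Delta h)\,\partial_t\xi^e .$$
Because $W$ is even, $|N(\xi)^o|\le C\beta^\gamma|v^o|$. So (11), (13) and (17) yield
$$X\le C\varepsilon+C\beta^\gamma X+C\beta Y.$$
For small $\beta$, the two inequalities give $X+Y\le C\varepsilon$, uniformly in $\tau$. Let $\tau\to0$.

**Step 4: conclusion.** In case (a), Step 3 gives $h\ge h_0-C\varepsilon\log(2\langle r\rangle)$. So for $z\notin\Omega$,
$$-t(z)\ge h_0-C_0-1+(c-C\varepsilon)\log\langle z'\rangle,$$
and we take $\varepsilon$ so small that $\nu(c-C\varepsilon)\ge1+\sigma$. In case (b), (13) gives $|h'|\le\alpha/2$ for small $\beta$, so $-t(z)\ge h_0-C_0+\alpha|z'|/2$ for $z\notin\Omega$. In both cases (10) holds for all sufficiently large $h_0$.

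The other hypotheses of Lemma 9 follow from (13). So $G$ is not truncated, and (8) holds. Thus $u=U-\psi[U]$ is bounded, satisfies the equation in $\Omega$, and vanishes on $\partial\Omega$. It is $C^2$ in $\Omega$ by elliptic regularity. Where $u<0$ we have $\Delta u=u$, so $u\ge0$ by the maximum principle. Since $u(0,h_0)\ge W(0)-C\beta-A\varepsilon>0$, the strong maximum principle gives $u>0$ in $\Omega$.

Finally, different values of $h_0$ give different solutions. By (8), $(1-\Delta)U=g(u)$ in $\mathbb R^d$, so $u$ determines $U$. Suppose that $h_0$ and $h_1$ give the same $U$. Then $|U(0,y)-W(y-h_i)|\le C\beta$ for $i=0,1$, which forces $|h_0-h_1|\le C\beta$. The function
$$J(s)=\int U(0,y)W'(y-s)\,dy$$
vanishes at $h_0$ and at $h_1$, by orthogonality. Between them, $J'=\|W'\|_{L^2}^2+O(\beta)>0$. Hence $h_0=h_1$. ∎

## 6. Proof of Theorem 4

Under (B), $u_*$ is stable because $\partial_yu_*>0$. Conversely, let $u$ be a stable solution. Every limit of translates $u(\cdot+z_j)$ with $\delta(z_j)\to\infty$ is stable in $\mathbb R^d$. If one such limit is nonzero, Lemma 6 gives the result.

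Otherwise $u\to0$ uniformly as $\delta\to\infty$, and we derive a contradiction. Choose $H$ such that $f'(u)\le-\frac12$ in $\Omega\setminus S$, where $S=\{0<y-\phi(x')<H\}$.

Let $w=\max\{-\partial_yu,0\}$. It is not identically zero, because $u\to0$ as $y\to\infty$. By Lemma 5(3), it vanishes where $\delta\le\delta_0$, so it is bounded and Lipschitz. Put $\varphi=e^{-\eta\langle x\rangle}w$ for $\eta>0$. Testing the equation for $\partial_yu$ with $e^{-2\eta\langle x\rangle}w$ gives
$$Q:=\int\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)=\int w^2\,|\nabla e^{-\eta\langle x\rangle}|^2\le\eta^2\int\varphi^2. \tag{18}$$

By stability, the linearized equation has a positive solution $\Phi$. Then
$$Q=\int|\nabla\varphi-\varphi\nabla\log\Phi|^2.$$
By Harnack's inequality and gradient estimates, $|\nabla\log\Phi|\le C$ where $\delta\ge\delta_0$, and hence on the support of $\varphi$. Now $\varphi$ vanishes at the bottom of each vertical segment of $S$. Gronwall's inequality along these segments gives $\int_S\varphi^2\le CQ$.

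On the other hand, the choice of $H$ gives $Q\ge\frac12\int\varphi^2-C\int_S\varphi^2$. Therefore $\int\varphi^2\le CQ$ with $C$ independent of $\eta$. For small $\eta$, this contradicts (18). ∎

## References

- **[BCN]** H. Berestycki, L. Caffarelli, L. Nirenberg, *Monotonicity for elliptic equations in unbounded Lipschitz domains*, Comm. Pure Appl. Math. 50 (1997).
- **[BFS]** N. Beuvin, A. Farina, B. Sciunzi, *Monotonicity for solutions to semilinear problems in epigraphs*, arXiv:2502.04805.
- **[BG22]** H. Berestycki, C. Graham, *Reaction-diffusion equations in the half-space*, Ann. Inst. H. Poincaré C 39 (2022).
- **[BG26]** H. Berestycki, C. Graham, *A stable-compact method for qualitative properties of semilinear elliptic equations*, Arch. Ration. Mech. Anal. (2026).
- **[BGW]** H. Berestycki, C. Graham, J. Wei, *Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains*, arXiv:2502.16780.
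- **[BN]** H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
- **[C]** L. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part I*, Rev. Mat. Iberoamericana 3 (1987).
- **[CFMS]** L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981).
- **[CL]** L. Caffarelli, W. Littman, *Representation formulas for solutions to $\Delta u-u=0$ in $\mathbb R^n$*, MAA Stud. Math. 23 (1982).
- **[CS]** P. Clément, G. Sweers, *Existence and multiplicity results for a semilinear elliptic eigenvalue problem*, Ann. Scuola Norm. Sup. Pisa 14 (1987).
- **[D]** E. N. Dancer, *New solutions of equations on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa 30 (2001).
- **[dPKPW]** M. del Pino, M. Kowalczyk, F. Pacard, J. Wei, *The Toda system and multiple-end solutions of autonomous planar elliptic problems*, Adv. Math. 224 (2010).
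- **[DS]** L. Damascelli, B. Sciunzi, *Monotonicity of the solutions of some quasilinear elliptic equations in the half-plane, and applications*, Differential Integral Equations 23 (2010).
- **[FS]** D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).
- **[G]** C. Gui, *Hamiltonian identities for elliptic partial differential equations*, J. Funct. Anal. 254 (2008).
- **[J]** W. Ji, *Uniqueness and nonuniqueness of positive bounded solutions for semilinear Dirichlet problems in epigraphs*, arXiv:2611.40641.
- **[K]** K. Kirchgässner, *Wave-solutions of reversible systems and applications*, J. Differential Equations 45 (1982).
- **[LWWW]** Y. Liu, K. Wang, J. Wei, K. Wu, *On Dancer's conjecture for stable solutions with sign-changing nonlinearity*, Proc. Amer. Math. Soc. 152 (2024); arXiv:2312.00998.
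- **[LZ]** Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
- **[RRS]** A. Ros, D. Ruiz, P. Sicbaldi, *A rigidity result for overdetermined elliptic problems in the plane*, Comm. Pure Appl. Math. 70 (2017).
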